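# A line of random fields cuts the critical Ising model in two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the critical square-lattice Ising model with independent, symmetric random magnetic fields on a diagonal line through the bulk. Jeng and Ludwig predicted that such a defect, however weak, flows to two decoupled half-planes with free boundary conditions and no disorder. We prove this for every non-degenerate symmetric law of the fields, with convergence in total variation at macroscopic distance from the line. The fields destroy the free-fermion structure of the model. However, the boundary condition of the discretely holomorphic fermion on one side of the line gives an exact sum rule which survives summation over the spins on the line. This controls the quenched free energy on all scales, and a family of companion identities identifies the limit.

## 1 Introduction

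Discretely holomorphic observables have led to a detailed rigorous description of the pure critical Ising model [1, 2]. Much less is known when the model is perturbed by disorder that is *relevant*, so that its effective strength grows with the scale. If the random field covers the whole plane, the model is driven away from criticality [3, 4]. Non-trivial scaling limits have been constructed when the strength of this field vanishes with the lattice spacing, by Bowditch and Sun [5] and by Huang, Papon and Xia [6, 7].

Disorder confined to a line leaves the bulk critical, so a non-trivial limit can exist at fixed strength. Pure line defects were solved by Bariev [8] and by McCoy and Perk [9], and their conformal description is due to Oshikawa and Affleck [10]. Popov and Wang [11] argued that a uniform field on a line splits the plane in two. On a free boundary, where the spin has dimension 1/2, Cardy [12] predicted that a random field is marginally irrelevant, see also [13].

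On a line through the bulk the spin has dimension 1/8, and a random field is strongly relevant. Jeng and Ludwig [14, Section 6] studied this defect with replicas and a one-loop flow. They predicted that it ends at two decoupled half-planes with free boundary conditions, with no randomness left. For the other minimal models they found disordered fixed points instead. We know of no rigorous result on this prediction.

Our purpose here is to prove it, for a line along a lattice diagonal. The main obstacle is to exclude a disordered fixed point, and scaling arguments alone do not do this. We use an exact identity for the half-plane with arbitrary frozen boundary spins. It involves the *squares* of partition functions, which are exactly the weights seen by a line with a half-plane on each side. The identity is in the spirit of Smirnov's integral of the squared observable [1]. It is also a relative of the Pfaffian–hafnian identity used for the critical Ising chain in [15]. We play it against the fluctuations of the free energy, following the strategy of Aizenman and Wehr [3]. The other main input is the correlation inequality of Ding, Song and Sun [16].

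Section 2 defines the model and states the result. In Section 3, we derive the sum rule and a criterion for a boundary condition to be asymptotically free. Section 4 shows that the free energy is asymptotically additive along the line, and Section 5 deduces self-averaging. The proof is completed in Section 6, and Section 7 lists some remaining questions. The mixing estimates are proved in Appendix A.

## 2 The Ising model with a random defect line

### 2.1 Description of the model

We draw the square lattice as $\mathbb L=\{(x,y)\in\mathbb Z^2: x+y\text{ odd}\}$, with edges joining points that differ by $(\pm1,\pm1)$. The row $y=0$ is called *the line*. Its spin at $(2j-1,0)$ is denoted by $\sigma_j$, and $\sigma=(\sigma_j)_{j\in\mathbb Z}$.

Let $h_j$ be independent, identically distributed real random variables, symmetric and not almost surely zero, and put $t_j=\tanh h_j$. No moment condition is imposed. The quenched measure $\mu^t$ is the Gibbs measure with weights

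$$
\exp\Big(\beta\sum_{u\sim v}\sigma_u\sigma_v\Big)\prod_j(1+t_j\sigma_j),\qquad \beta=\tfrac12\log(1+\sqrt2).\tag{1}
$$

Covariances under $\mu^t$ are written $\langle\,\cdot\,;\,\cdot\,\rangle$. We use $\mathbb P,\mathbb E$ for the disorder, and $\nu$ for the joint law of fields and spins.

Given $\sigma$, the two half-planes are independent. The upper one has the zero-field law $\rho^\sigma$ with boundary condition $\sigma$, and the lower one has the mirror law. The free measure $\rho^{\rm f}$ is the zero-field measure on the subgraph $y\ge0$. By Lemma 1 below, all these infinite-volume measures are unique and depend continuously on $t$ or $\sigma$.

For $0<\delta\le\frac12$, let

$$D_N(\delta)=\{|x|\le N/\delta,\ \ \delta N\le y\le N/\delta\}.$$

A bar denotes reflection in the line, and $\|\cdot\|_D$ is the total variation distance between marginals on $D$.

**Theorem.** *For every $\delta$, with $D=D_N(\delta)$,*

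$$
\lim_{N\to\infty}\mathbb E\,\big\|\mu^t-\rho^{\rm f}\otimes\bar\rho^{\,\rm f}\big\|_{D\cup\bar D}=0.\tag{2}
$$

*Moreover, along the line,*

$$
\sum_{r\ge1}r\,\big(\mathbb E\langle\sigma_0;\sigma_r\rangle\big)^2<\infty.\tag{3}
$$

Without disorder, the correlation in (3) decays as $r^{-1/4}$.

The theorem also gives all spin correlations. Let $u_1,\dots,u_p$ be the sites nearest to $Nz_1,\dots,Nz_p$, for distinct non-real $z_i$. Given the spins outside small disjoint macroscopic boxes around the $u_i$, the mean of $\sigma_{u_1}\cdots\sigma_{u_p}$ is $O(N^{-p/8})$. Hence (2) implies

$$
N^{p/8}\,\mathbb E\,\big|\mu^t(\sigma_{u_1}\cdots\sigma_{u_p})-(\rho^{\rm f}\otimes\bar\rho^{\,\rm f})(\sigma_{u_1}\cdots\sigma_{u_p})\big|\to0.\tag{4}
$$

### 2.2 Monotonicity and mixing

A law is *associated* if increasing functions have non-negative covariance. This holds for $\mathbb P$ by Harris' inequality. It holds for $\mu^t$ by the FKG inequality, also after conditioning on any set of spins. Since $\mu^t$ increases with $t$, it holds for $\nu$ as well.

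Write $\varphi\preceq\psi$ if $\psi+\varphi$ and $\psi-\varphi$ are both increasing. As in Newman [17], for an associated law and increasing $g$ this gives

$$
|{\rm Cov}(\varphi,g)|\le{\rm Cov}(\psi,g),\qquad {\rm Var}\,\varphi\le{\rm Var}\,\psi.\tag{5}
$$

A *box* $Q$ is a rectangle with sides parallel to the axes, with boundary $\partial Q$. A *half-box* has its base on the line, and $\partial Q$ then denotes its other three sides.

Consider the model on any subgraph of $\mathbb L$, with arbitrary fields and possibly some frozen spins. For disjoint sets $A,B$ of unfrozen sites, with joint law $P$, put

$$
\kappa(A,B)=\sup\ \log\frac{P(a,b)P(a',b')}{P(a,b')P(a',b)}.
$$

The laws on $A$ given two different configurations on $B$ have mutual densities at most $\mathrm e^{\kappa}$.

**Lemma 1.** *The following bounds hold uniformly in the subgraph, the fields and the frozen spins.*

*(a) If ${\rm diam}\,A\le r$ and ${\rm dist}(A,B)\ge\eta r$, then $\kappa\le C(\eta)$.*

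*(b) If $A$ is within distance $r\ge1$ of a point, and $B$ is at distance at least $R\ge2r$ from that point, then $\kappa\le C(r/R)^\alpha$ for an absolute constant $\alpha>0$.*

*(c) If moreover the subgraph lies in $y\ge0$ and the point is on the line, then (b) holds with $\alpha=\frac12$.*

*(d) Let the subgraph lie in $y\ge0$, and let $A$ be an interval of $r$ sites of the line. Let $Q$ be a half-box of height $r$ whose base extends $A$ by $\eta r$ sites on both sides, with $\eta\le\frac12$. Then $\kappa(A,\partial Q)\le C\log(1/\eta)$.*

The proof is in Appendix A.

In the next lemma the *variables* are either the fields $t_j$ inside a box $Q$, or the frozen spins $\sigma_j$ on the base of a half-box $Q$. Let $Z_Q(\tau)$ be the partition function of $Q$ with boundary condition $\tau$ on $\partial Q$, and put

$$G_Q=\log\big(Z_Q(+)/Z_Q(-)\big).$$

**Lemma 2.** *The function $G_Q$ is increasing in the variables. Let $g$ depend only on spins on or outside $\partial Q$, and suppose that its conditional mean given $\tau$ has oscillation at most $\epsilon$. Then the mean of $g$, as a function of the variables, is $\preceq C\epsilon\,G_Q$.*

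*Proof.* Raise one variable. The law of $\tau$ is multiplied by a density $V(\tau)$, which is increasing by FKG. The change in $G_Q$ is $\Delta=\log V(+)-\log V(-)$. It is non-negative, and bounded by an absolute constant because only one site is involved. Since $V$ has mean one, $|V-1|\le C\Delta$. The mean of $g$ changes by ${\rm Cov}(V,g)$, which is at most $C\epsilon\Delta$ in absolute value. ∎

## 3 Discrete holomorphicity with a boundary

### 3.1 Fermionic modes

We first work in the strip $0\le x\le2L$ with free sides and no field. Even rows carry spins $\sigma_1,\dots,\sigma_L$, and odd rows carry spins $s_0,\dots,s_L$. The diagonalisation below is classical in substance [18, 19]. We include it because its exact form matters.

Let $\sigma^j$ be $\sigma$ with its first $j$ spins reversed. Define the real operators

$$
A_j|\sigma\rangle=\sigma_j|\sigma^{j-1}\rangle,\qquad B_j|\sigma\rangle=-\sigma_j|\sigma^{j}\rangle,\qquad 1\le j\le L.\tag{6}
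$$

They anticommute with each other and with the global spin flip. The $A_j$ are symmetric with $A_j^2=1$, and the $B_j$ are antisymmetric with $B_j^2=-1$.

Read two consecutive rows from left to right as $\zeta_0=s_0,\ \zeta_1=\sigma_1,\dots,\ \zeta_{2L}=s_L$. The transfer matrix over two rows is $T=U^{\sf T}U$, where $U(s,\sigma)=\prod_{m=1}^{2L}\mathrm e^{\beta\zeta_{m-1}\zeta_m}$.

Let $U_m$ be this kernel with the sign of $\beta$ changed in the first $m$ factors, and put $P_m=\zeta_mU_m$. At criticality, $U_m=(\sqrt2-\zeta_{m-1}\zeta_m)U_{m-1}$. This gives the discrete Cauchy–Riemann relations

$$
\sqrt2\,\zeta_mU_{m-1}=P_{m-1}+P_m,\qquad \sqrt2\,\zeta_{m-1}U_m=P_{m-1}-P_m.\tag{7}
$$

Since $U_{2j}(s,\sigma)=U(s,\sigma^j)$, we obtain

$$\sqrt2\,UA_j=P_{2j-2}+P_{2j-1},\qquad \sqrt2\,UB_j=P_{2j}-P_{2j-1}.$$

Similarly, $U_{2j-1}$ is $U$ with $s_0,\dots,s_{j-1}$ reversed. Hence $P_0$ and $P_{2j-1}+P_{2j}$ have the form (symmetric operator)$\,\cdot\,U$, while $P_{2j-2}-P_{2j-1}$ and $P_{2L}$ have the form (antisymmetric operator)$\,\cdot\,U$.

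Write $U^{\sf T}P_m=E_m+O_m$, with $E_m$ symmetric and $O_m$ antisymmetric. Then

$$O_0=0,\qquad O_{2j-1}=-O_{2j},\qquad E_{2j-2}=E_{2j-1},\qquad E_{2L}=0.$$

Taking the symmetric and antisymmetric parts of $TA_j$ and $TB_j$, we find

$$
\begin{aligned}
\{T,A_j\}&=2\sqrt2\,E_{2j-2},&[T,A_j]&=\sqrt2\,(O_{2j-2}-O_{2j}),\\
\{T,B_j\}&=2\sqrt2\,O_{2j},&[T,B_j]&=\sqrt2\,(E_{2j}-E_{2j-2}).
\end{aligned}
$$

With $B_0=A_{L+1}=0$, this says

$$
[T,A_j]=\tfrac12\{T,B_{j-1}-B_j\},\qquad [T,B_j]=\tfrac12\{T,A_{j+1}-A_j\}.\tag{8}
$$

Put $M=2L+1$ and $q_k=\pi(2k-1)/M$ for $1\le k\le L$. The expansions

$$
A_j=\frac2{\sqrt M}\sum_k\cos\big(q_k(j-\tfrac12)\big)(c_k^\dagger+c_k),\qquad 
B_j=\frac2{\sqrt M}\sum_k\sin(q_kj)\,(c_k^\dagger-c_k)\tag{9}
$$

define canonical fermions $c_k$. In terms of these, (8) reads $[T,c_k^\dagger]=-\sin(q_k/2)\{T,c_k^\dagger\}$, that is,

$$
Tc_k^\dagger=\lambda_kc_k^\dagger T,\qquad \lambda_k=\frac{1-\sin(q_k/2)}{1+\sin(q_k/2)}\le \mathrm e^{-2(2k-1)/M}.\tag{10}
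$$

The normalised Fock vacuum $\Omega$ is therefore the Perron vector of $T$. We call its eigenvalue $\Lambda$. The number $Z(\sigma)=\langle\Omega|\sigma\rangle>0$ is proportional to the partition function of the half-strip with boundary condition $\sigma$, and $Z(-\sigma)=Z(\sigma)$.

### 3.2 The boundary condition and a sum rule

For vectors $w$ and $\xi$, consider the observable

$$a_j=\langle w|A_j|\xi\rangle,\qquad b_j=\langle w|B_j|\xi\rangle.$$

If $\xi=|\sigma\rangle$ and $z_j=\langle w|\sigma^j\rangle$, then

$$
a_j=\sigma_jz_{j-1},\qquad b_j=-\sigma_jz_j.\tag{11}
$$

After a fixed rotation, either the real or the imaginary part of $b_j+\mathrm ia_{j+1}$ thus vanishes, depending on whether a domain wall ends between $j$ and $j+1$. Boundary conditions of this kind were related to integrable boundary weights by Ikhlef [20] and by de Gier, Lee and Rasmussen [21]. Here the choice between the two varies arbitrarily along the boundary, but $a_{j+1}^2=b_j^2$ always holds.

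Let $\theta=2\pi/M$ and $1\le p\le L$. We test the squares against the $p$th Fourier mode, as for the lattice Virasoro generators of [22]:

$$
\mathcal Q_p=\sum_{j=1}^L\Big[\cos\big(\theta p(j-\tfrac12)\big)a_j^2-\cos(\theta pj)\,b_j^2\Big].
$$

Extending the sums below to a full period gives

$$
\begin{aligned}
\sum_{j=1}^L\cos\big(\theta p(j-\tfrac12)\big)\cos\big(q_k(j-\tfrac12)\big)\cos\big(q_l(j-\tfrac12)\big)&=\tfrac M8\big(\delta_{|k-l|,p}+\delta_{k+l-1,p}-\delta_{k+l-1,M-p}\big),\\
\sum_{j=1}^L\cos(\theta pj)\sin(q_kj)\sin(q_lj)&=\tfrac M8\big(\delta_{|k-l|,p}-\delta_{k+l-1,p}-\delta_{k+l-1,M-p}\big).
\end{aligned}
$$

With $u_k=\langle w|c_k|\xi\rangle$ and $v_k=\langle w|c_k^\dagger|\xi\rangle$, it follows from (9) that

$$
\mathcal Q_p=\sum_{k+l=p+1}(u_ku_l+v_kv_l)+2\sum_{|k-l|=p}u_kv_l-2\sum_{k+l=M-p+1}u_kv_l.\tag{12}
$$

On the other hand, for $\xi=|\sigma\rangle$, (11) gives

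$$
\mathcal Q_p=\cos\tfrac{\theta p}2\,\big(z_0^2-(-1)^pz_L^2\big)-\sum_{j=1}^{L-1}\Big[\cos(\theta pj)-\cos\big(\theta p(j+\tfrac12)\big)\Big]z_j^2.\tag{13}
$$

For $p=1$ the square bracket equals

$$\omega_j=2\sin(\theta/4)\sin\big(\theta(j+\tfrac14)\big)>0.$$

For general $p$ its absolute value is at most $p^2\omega_j$.

Now take $w=\Omega$, so that $v=0$, and $p=1$. Comparing (12) and (13) gives the **sum rule**

$$
\sum_{j=1}^{L-1}\omega_j\,Z(\sigma^j)^2+\langle\Omega|c_1|\sigma\rangle^2=2\cos(\pi/M)\,Z(\sigma)^2,\tag{14}
$$

valid for every $\sigma$.

### 3.3 Recognising the free boundary condition

Let $\rho_L^\sigma$ and $\rho_L^{\rm f}$ be the half-strip measures with boundary condition $\sigma$ and with a free base. The remaining identities show that approximate spin-flip symmetry of all the $\sigma^j$ forces the boundary condition to be free.

**Proposition 3.** *Let $\sigma=\sigma(L)\in\{\pm1\}^L$. Suppose that for every $\epsilon>0$,*

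$$
\max_{0\le j\le L}\big\|\rho_L^{\sigma^j}-\rho_L^{-\sigma^j}\big\|_{\{y\ge\epsilon L\}}\to0\qquad(L\to\infty).\tag{15}
$$

*Then $\|\rho_L^\sigma-\rho_L^{\rm f}\|_{\{y\ge\epsilon L\}}\to0$ for every $\epsilon>0$.*

*Proof.* Fix $n=\lceil\epsilon L\rceil$. For a non-negative vector $\xi$, put $\psi_\xi=(T/\Lambda)^n\xi/\langle\Omega|\xi\rangle$. If the base has weight $\xi$, then row $2n$ has law $p_\xi(\tau)=\psi_\xi(\tau)\Omega(\tau)$. By Lemma 1(a), all these laws are comparable to $p_\Omega=\Omega^2$. Therefore

$$
\|\psi_\xi\|\le C,\qquad \|p_\xi-p_{\xi'}\|_1\le\|\psi_\xi-\psi_{\xi'}\|\le C\|p_\xi-p_{\xi'}\|_1^{1/2}.\tag{16}
$$

The free base corresponds to ${\rm f}=\sum_\sigma|\sigma\rangle$. It suffices to prove $\|\psi_\sigma-\psi_{\rm f}\|\to0$.

*Odd amplitudes.* Put

$$m_l(\sigma)=\frac{\langle\Omega|c_l|\sigma\rangle}{Z(\sigma)}=\lambda_l^{-n}\langle\Omega|c_l|\psi_\sigma\rangle.$$

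This is odd in $\sigma$, and $\lambda_l^{-n}$ is bounded for fixed $l$. By (15) and (16), $\max_j|m_l(\sigma^j)|\to0$, and the odd part of $\psi_\sigma$ tends to zero in norm.

*Two-particle amplitudes.* Take $w=c_l^\dagger\Omega$ and put $\Gamma_{lk}=\langle\Omega|c_lc_k|\xi\rangle/\langle\Omega|\xi\rangle$. For $p+l\le L$, (12) becomes

$$
\frac{\mathcal Q_p}{\langle\Omega|\xi\rangle^2}=2\Gamma_{l,l+p}+2\Gamma_{l,l-p}+\sum_{k+k'=p+1}\Gamma_{lk}\Gamma_{lk'}+\delta_{p,2l-1},\tag{17}
$$

where the second term is absent if $p\ge l$. We claim that the left side tends to zero for fixed $l,p$, both for $\xi=|\sigma\rangle$ and for $\xi={\rm f}$.

For $\xi=|\sigma\rangle$ we have $z_j=m_l(\sigma^j)Z(\sigma^j)$. By (13) and (14), the left side of (17) is at most $(2+2p^2)\max_jm_l(\sigma^j)^2$ in absolute value.

For $\xi={\rm f}$ we have $A_j{\rm f}=B_j{\rm f}={\rm f}_+-{\rm f}_-$, where ${\rm f}_\pm$ is the sum of the $|\sigma\rangle$ with $\sigma_j=\pm1$. Thus $a_j=b_j$, and $|\mathcal Q_p|\le\pi p\max_ja_j^2$. Moreover,

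$$\frac{a_j}{\langle\Omega|{\rm f}\rangle}=\tfrac12\lambda_l^{-n}\langle\Omega|c_l|\psi_{{\rm f}_+}-\psi_{{\rm f}_-}\rangle,$$

which tends to zero uniformly in $j$ by (16) and Lemma 1(b). This proves the claim.

The system (17) is triangular. The matrix $\Gamma$ is antisymmetric, and (17) expresses $\Gamma_{l,l+p}$ through entries $\Gamma_{lk}$ with $k<l+p$. By induction on $l$ and then on $p$, each $\Gamma_{lk}$ converges, with the same limit for $|\sigma\rangle$ and for ${\rm f}$.

*Higher amplitudes.* The vector ${\rm f}$ is annihilated by the $L$ operators $A_j-B_j$. The even vector $|\sigma\rangle+|-\sigma\rangle$ is annihilated by the $L$ operators

$$A_{j+1}+\sigma_j\sigma_{j+1}B_j\quad(1\le j<L),\qquad A_1-\sigma_1\sigma_LB_L.$$

No non-zero combination of the $c_k^\dagger$ alone can annihilate a vector that is not orthogonal to $\Omega$. On each of the two vectors, every $c_k$ therefore acts as a combination of the $c_l^\dagger$. Wick's theorem follows, so each even Fock amplitude is a Pfaffian in $\Gamma$. Hence each fixed Fock coefficient of $\psi_\sigma-\psi_{\rm f}$ tends to zero.

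Finally, apply (16) at height $\lfloor n/2\rfloor$ and use (10). The component of $\psi_\xi$ in which some mode $k>k_0$ is occupied has norm at most $C\mathrm e^{-c\epsilon k_0}$. Only $2^{k_0}$ coefficients remain, and letting $k_0\to\infty$ completes the proof. ∎

## 4 The quenched free energy

### 4.1 Reversing the fields on an interval

For $t,t'$ differing at finitely many sites, define the free energy difference

$$F(t')-F(t)=\log\mu^t\Big(\prod_j\frac{1+t'_j\sigma_j}{1+t_j\sigma_j}\Big).$$

Only such differences will occur. Write $\partial_j=\partial/\partial t_j$.

As a function of $t_i,t_j$ with $i\ne j$, $F$ is the logarithm of a multi-affine polynomial $\mathcal P$, normalised by $\mathcal P(0,0)=1$. It satisfies $c\le\mathcal P\le4$, since any values of two zero-field spins have conditional probability bounded below. Let $\gamma\ge0$ be the covariance of $\sigma_i,\sigma_j$ at $t_i=t_j=0$. Then

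$$
\partial_i\partial_jF=\gamma/\mathcal P^2,\qquad \partial_j\mu^t(\sigma_i)=(1-t_i^2)\,\partial_i\partial_jF,\qquad \langle\sigma_i;\sigma_j\rangle=(1-t_j^2)\,\partial_j\mu^t(\sigma_i).\tag{18}
$$

In particular, $\partial_i\partial_jF\ge0$, and it changes by at most a constant factor when $t_i$ and $t_j$ are changed.

The strip that is infinite in both directions, with fields on the line, has partition function proportional to

$$\mathcal Z_L(t)=\sum_\sigma Z(\sigma)^2\prod_{j=1}^L(1+t_j\sigma_j).$$

Multiply (14) by $\prod_j(1+t_j\sigma_j)$, sum over $\sigma$, and change variables in each term on the left. With $t^j$ defined like $\sigma^j$, this gives

$$
\sum_{j=1}^{L-1}\omega_j\,\mathcal Z_L(t^j)\le2\,\mathcal Z_L(t)\qquad\text{for every }t.\tag{19}
$$

The map $t\mapsto t^j$ preserves $\mathbb P$ and changes the sign of $X_j=\log(\mathcal Z_L(t^j)/\mathcal Z_L(t))$. Hence $\mathbb EX_j^2\le2\,\mathbb E\cosh X_j=2\,\mathbb E\,\mathrm e^{X_j}$, and

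$$\sum_j\omega_j\,\mathbb EX_j^2\le4.$$

Reversing the fields on $(j,j+r]$ changes $\log\mathcal Z_L$ by $X_j(t)+X_{j+r}(t^j)$. Since $\omega_j\ge c/L$ for $L/4\le j\le3L/4$, for large $L$ there is a $j\in[L/4,L/2]$ at which this change has second moment at most $C$. Translate $j$ to the origin and let $L\to\infty$. Lemma 1(b) and Fatou's lemma give

$$
\mathbb E\big(F(t^I)-F(t)\big)^2\le C\qquad\text{for every finite interval }I,\tag{20}
$$

where $t^I$ has the fields in $I$ reversed.

Write $t_j=\varepsilon_j|t_j|$ with independent uniform signs $\varepsilon_j$, and let $\varepsilon_A=\prod_{j\in A}\varepsilon_j$. Expanding in the signs,

$$
F(t^I)-F(t)=-2\sum_{A:\ |A\cap I|\text{ odd}}\hat F(A)\,\varepsilon_A .
$$

The sum is over finite sets $A$, and the coefficients are functions of $(|t_j|)$. They do not depend on $I$, because reversals of single fields commute. Spin-flip symmetry gives $\hat F(A)=0$ when $|A|$ is odd.

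Put $e(A)=\mathbb E\hat F(A)^2$, which is translation invariant. For even $|A|$, let $\mathcal U(A)$ be the finite set of half-integers having an odd number of points of $A$ on their left. Then $|A\cap I|$ is odd exactly when one end of $I$, and only one, lies in $\mathcal U(A)$. Sending the right end of $I$ to infinity in (20), we obtain

$$
\sum_{A:\ \frac12\in\mathcal U(A)}e(A)\le C.\tag{21}
$$

The two-point sets contribute $\sum_r r\,e(\{0,r\})$ to this sum. By (18),

$$
\mathbb E\hat F(\{0,r\})=\tfrac14\,\mathbb E\int_{-|t_0|}^{|t_0|}\!\int_{-|t_r|}^{|t_r|}\partial_0\partial_rF\ \ge\ c\,(\mathbb E|t_0|)^2\,\mathbb E\langle\sigma_0;\sigma_r\rangle .
$$

This proves (3).

### 4.2 Additivity

Let $\mathbb E_I$ denote the average over the fields $t_I$ in $I$. For disjoint finite intervals, put

$$\Phi_{IJ}=(1-\mathbb E_I)(1-\mathbb E_J)F.$$

**Proposition 4.** *$\mathbb E\,\Phi_{IJ}^2\to0$ as ${\rm dist}(I,J)\to\infty$, uniformly in the lengths of $I$ and $J$.*

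*Proof.* By (21) and dominated convergence, the sum of $e(A)$ over all $A$ with $\frac12,\,r+\frac12\in\mathcal U(A)$ tends to zero as $|r|\to\infty$.

Let $\Phi^{\rm o}$ be the part of $\Phi_{IJ}$ that is odd both in $t_I$ and in $t_J$. It involves the sets $A$ meeting both intervals in an odd number of points. For such a set, $\mathcal U(A)$ contains an end of $I$ and an end of $J$. Therefore $\mathbb E(\Phi^{\rm o})^2\to0$.

Fix the fields outside $I\cup J$. Then $4\Phi^{\rm o}$ is the sum of the four functions $\varepsilon\varepsilon'\Phi_{IJ}(\varepsilon t_I,\varepsilon't_J)$, with $\varepsilon,\varepsilon'=\pm1$. Each is centred in $t_I$ and in $t_J$. By (18), each has non-negative derivatives $\partial_i\partial_j$ for $i\in I$ and $j\in J$.

Any two functions with these properties have a non-negative inner product. Indeed, apply Hoeffding's covariance formula one coordinate at a time. It writes a covariance under a product measure as a sum of integrals of $\partial_i\varphi\,\partial_i\psi$, evaluated at two points, against positive measures. Using it in $t_I$ and then in $t_J$ expresses the inner product through products of the derivatives $\partial_i\partial_j$.

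Expanding the square now gives $16\,\mathbb E(\Phi^{\rm o})^2\ge4\,\mathbb E\,\Phi_{IJ}^2$. ∎

## 5 Self-averaging

In this section $\delta$ is fixed, $D=D_N(\delta)$, and all limits are as $N\to\infty$. Constants may depend on $\delta$ and on the law of the fields.

### 5.1 Two decoupling estimates

For an interval $I$ of at most $N$ sites, put $S_I=N^{-1/2}\sum_{i\in I}\sigma_i$. Call a function $G$ of the spins in $I$ *regular* if it is increasing, has bounded oscillation, and satisfies $G\preceq CS_I$, with bounds independent of $N$.

**Lemma 5.** *Let $G$ be regular on $I$, and fix $c>0$.*

*(a) If $G'$ is regular on an interval $I'$ at distance at least $cN$ from $I$, then $\mathbb E\langle G;G'\rangle\to0$.*

*(b) If $\hat I$ extends $I$ by $cN$ sites on each side, then $\mu^t(G)-\mathbb E[\mu^t(G)\,|\,t_{\hat I}]\to0$ in $L^2(\mathbb P)$.*

*Proof.* (a) By (5), $\langle G;G'\rangle\le C\langle S_I;S_{I'}\rangle$. The mean of the right side tends to zero by (3) and the Cauchy–Schwarz inequality.

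(b) By Lemma 1(b), the fields at distance more than $RN$ from $I$ change $\mu^t(G)$ by $O(R^{-\alpha})$. By the Efron–Stein inequality, it is then enough to show $\mathbb E\,{\rm Var}_J\,\mu^t(G)\to0$. Here $J$ is an interval of length $O(N)$ at distance at least $cN$ from $I$, and the subscript means that only $t_J$ is averaged.

Take a box $Q$ around $J$ which excludes $I$ and whose boundary is at distance of order $N$ from $J$. Put $\psi=G_Q-\mathbb E_JG_Q$. This function is independent of $t_I$, increasing in $t_J$, and bounded by Lemma 1(a).

As functions of $t_J$, we have $\mu^t(G)\preceq C\psi$ by Lemma 2. We also have $\mu^t(G)\preceq C\mu^t(S_I)$ by (5), since $\partial_j\mu^t(G)=\langle G;\sigma_j\rangle/(1-t_j^2)$. Two applications of (5) give

$$
{\rm Var}_J\,\mu^t(G)\le C\,{\rm Cov}_J\big(\mu^t(G),\psi\big)\le C\,{\rm Cov}_J\big(\mu^t(S_I),\psi\big).
$$

Next, for $i\in I$,

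$$\mathbb E_I[t_iF]=\mathbb E_I\int\chi(s)\,\partial_iF\big|_{t_i=s}\,\mathrm ds,\qquad \chi(s)=\mathbb E[t_0\mathbf 1_{t_0>s}]\ge0,$$

and $\int\chi=\mathbb Et_0^2>0$. By (18), it follows that $\mathbb E_I\,\mu^t(\sigma_i)\preceq C\,\mathbb E_I[t_iF]$ as functions of $t_J$. Summing over $i$ and using (5) again,

$$
\mathbb E\,{\rm Var}_J\,\mu^t(G)\le C\,\mathbb E\Big[\Phi_{IJ}\,\psi\,N^{-1/2}\sum_{i\in I}t_i\Big]\le C\big(\mathbb E\,\Phi_{IJ}^2\big)^{1/2}.
$$

This tends to zero by Proposition 4. ∎

The next estimate says that many small pieces of the line cannot all push the bulk in the same direction. If they did, they would interact through the bulk, contrary to additivity.

**Lemma 6.** *Fix $m$ and a large $k$. Let $J_1,\dots,J_m$ be intervals of at most $2N/k$ sites whose mutual distances tend to infinity. Let $u_a$ be a centred increasing function of $t_{J_a}$, and let $g$ be a function of the spins in $D$, with $|u_a|\le1$ and $|g|\le1$. Then*

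$$
\limsup_{N\to\infty}\ \sum_{a=1}^m\mathbb E\big[u_a\,\mu^t(g)\big]\le C\sqrt m\,k^{-\alpha}.
$$

*Proof.* By Harris' inequality, tilting the law of $t_{J_a}$ by $1+u_a$ makes it stochastically larger. Couple $t_{J_a}$ to a tilted sample $t'_{J_a}\ge t_{J_a}$, independently for different $a$. Let $t^{(a)}$ and $t^{(ab)}$ be obtained from $t$ by making one or two of these replacements.

Then $\mu^{t^{(a)}}=W_a\,\mu^t$, where $W_a$ is an increasing function of the spins in $J_a$ with mean one. Let $V_a$ be its conditional mean given the spins in $D$. By Lemma 1(b), $|V_a-1|\le Ck^{-\alpha}$. By the Cauchy–Schwarz inequality,

$$
\sum_a\mathbb E[u_a\,\mu^t(g)]=\mathbb E\sum_a\langle g;V_a\rangle\le\Big(\sum_{a,b}\mathbb E\langle V_a;V_b\rangle\Big)^{1/2}.
$$

The diagonal terms sum to at most $Cmk^{-2\alpha}$. For $a\ne b$, the FKG inequality conditional on the spins in $D$ gives

$$
\langle V_a;V_b\rangle\le\langle W_a;W_b\rangle=\exp\big[F(t^{(ab)})-F(t^{(a)})-F(t^{(b)})+F(t)\big]-1.
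$$

The exponent is unchanged if $F$ is replaced by $\Phi_{J_aJ_b}$. Each of the four arguments has a law with density at most 4 with respect to $\mathbb P$. By Proposition 4, the exponent therefore tends to zero in probability. Since the $V_a$ are bounded, $\limsup\mathbb E\langle V_a;V_b\rangle\le0$. ∎

### 5.2 Concentration of the half-plane measure

Let $\rho^{\rm av}$ be the mean of $\rho^\sigma$ under $\nu$.

**Proposition 7.** *For every $\delta$, $\|\rho^\sigma-\rho^{\rm av}\|_{D_N(\delta)}\to0$ in $\nu$-probability.*

*Proof.* We first show that

$$
{\rm Var}_\nu\,f\to0,\qquad f(\sigma)=\rho^\sigma(g),\tag{22}
$$

for any sequence of increasing functions $g$ of the spins in $D$ with $|g|\le1$.

*Blocks.* Fix a large $K$ and then a large $k$. Divide a window containing the sites $|j|\le KN$ into $m\le3Kk$ blocks $I_a$ of $\lfloor N/k\rfloor$ sites, separated by gaps of $\lfloor N/k^3\rfloor$ sites. Let $\tilde f$ be $f$ with all spins outside the blocks set to $+$. By Lemma 1(c),

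$$
|f-\tilde f|\le C\big(K^{-1/2}+mk^{-3/2}\big).\tag{23}
$$

Let $Q_a$ be the half-box of height $\lfloor N/k\rfloor$ whose base extends $I_a$ by half a gap on each side. Put $G_a=G_{Q_a}$, with $+$ spins in the gaps, so that $G_a$ depends only on the spins in $I_a$.

By Lemma 1(d), $G_a$ has oscillation at most $C\log k$. By Lemma 1(c), changing one spin changes it by at most $C(k)N^{-1/2}$. Thus $G_a$ is regular.

Lemmas 1(c) and 2 give $\tilde f\preceq Ck^{-1/2}\sum_aG_a$. This is where the exact boundary exponent $\frac12$ is needed. Since $f$ is increasing and is the conditional mean of $g$ given $\sigma$, (5) yields

$$
{\rm Var}_\nu f\le2\sup|f-\tilde f|+Ck^{-1/2}\sum_a\Big(\mathbb E\langle g;G_a\rangle+{\rm Cov}_{\mathbb P}\big(\mu^t(g),\mu^t(G_a)\big)\Big).\tag{24}
$$

*The thermal terms.* Let $H_a$ be the conditional mean of $G_a$ under $\mu^t$ given the spins in $D$. Its oscillation is at most $Ck^{-\alpha}\log k$ by Lemma 1(b). For $a\ne b$, conditional FKG gives $\langle H_a;H_b\rangle\le\langle G_a;G_b\rangle$, whose mean tends to zero by Lemma 5(a). Hence

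$$
\sum_a\mathbb E\langle g;G_a\rangle\le\Big(\sum_{a,b}\mathbb E\langle H_a;H_b\rangle\Big)^{1/2}\le C\sqrt m\,k^{-\alpha}\log k+o(1).
$$

*The disorder terms.* Extend $I_a$ by a third of a gap on each side to an interval $J_a$. By Lemma 5(b), we may replace $\mu^t(G_a)$ by its conditional mean given $t_{J_a}$, at a cost $o(1)$. This conditional mean is increasing and has oscillation at most $C\log k$. Lemma 6 therefore gives the same bound as for the thermal terms.

Combining these estimates,

$$
\limsup_{N\to\infty}{\rm Var}_\nu f\le C\big(K^{-1/2}+Kk^{-1/2}+\sqrt K\,k^{-\alpha}\log k\big).
$$

Letting $k\to\infty$ and then $K\to\infty$ proves (22).

*Total variation.* Let $\mathcal C^\pm$ be the event that a circuit of $\pm$ spins in $D_N(\delta/2)\setminus D$ surrounds $D$. In the pure full-plane model these events have probability bounded below, by the FK crossing estimates [23] and the Edwards–Sokal coupling. By Lemma 1(a), $\rho^\sigma(\mathcal C^\pm)\ge c$ for all $\sigma$.

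Raising $\sigma_j$ from $-$ to $+$ multiplies $\rho^\sigma$ by an increasing density $W$. Let $V(\tau)$ be the conditional mean of $W$ given the configuration $\tau$ on $D$. Then $V(-)\le V(\tau)\le V(+)$ and $V(-)\le1\le V(+)$.

Condition on the innermost $+$ circuit and on the spins inside it. The law outside the circuit then dominates the law given $\tau=+$. Hence the conditional mean of $W$ given $\mathcal C^+$ is at least $V(+)$. Likewise, its conditional mean given $\mathcal C^-$ is at most $V(-)$. It follows that, for every $\tau$,

$$
\log\rho^\sigma(\tau)\ \preceq\ \log\frac{\rho^\sigma(\mathcal C^+)}{\rho^\sigma(\mathcal C^-)}\ \preceq\ C\rho^\sigma\big(\mathbf 1_{\mathcal C^+}-\mathbf 1_{\mathcal C^-}\big).
$$

By (5), and by (22) with $\delta/2$ in place of $\delta$, the variance of $\log\rho^\sigma(\tau)$ tends to zero uniformly in $\tau$. The ratio $\rho^\sigma(\tau)/\rho^{\rm av}(\tau)$ has mean one, and it lies in $[1/C,C]$ by Lemma 1(a). It therefore tends to one in $L^2(\nu)$, uniformly in $\tau$. Averaging over $\tau$ proves the proposition. ∎

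## 6 The scaling limit

### 6.1 Reversing part of the boundary condition

Let $I$ be the interval of sites between $s_1N$ and $s_2N$, for fixed $s_1<s_2$. Let $\sigma^I$ be $\sigma$ with the spins in $I$ reversed. We claim that, for every $\delta$,

$$
\|\rho^{\sigma^I}-\rho^\sigma\|_{D_N(\delta)}\to0\quad\text{in }\nu\text{-probability}.\tag{25}
$$

Reverse all spins in a box that meets the line in $I$ and extends to distance $N$ on both sides of it. The image of $\mu^t$ is the model with fields $t^I$, with the couplings reversed on the edges leaving the box. Given the spins at the endpoints of these edges, it coincides with $\mu^{t^I}$.

Now use Lemma 1(a) and the fact that $t^I$ has the same law as $t$. Restricted to the sites at distance at least $\eta N$ from the ends of $I$, the $\nu$-law of $\sigma^I$ is at most $C(\eta)$ times that of $\sigma$.

Put $d(\sigma)=\|\rho^\sigma-\rho^{\rm av}\|_{D_N(\delta)}$. By Lemma 1(c), setting the excluded spins to $+$ changes $d$ by at most $\epsilon=C\eta^{1/2}$. Therefore

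$$
\nu\big(d(\sigma^I)>3\epsilon\big)\le C(\eta)\,\nu\big(d(\sigma)>\epsilon\big).
$$

The right side tends to zero by Proposition 7. Since $\eta$ is arbitrary, (25) follows.

### 6.2 From the half-plane to the strip and back

We now verify (15) in $\nu$-probability for $(\sigma_1,\dots,\sigma_L)$. Fix $\epsilon>0$ and a small $\eta<\epsilon$. Let $I\subset[\eta L,(1-\eta)L]$ be an interval whose ends are fixed multiples of $L$. Let $Q$ be the half-box of height $\eta L$ over the sites between $\eta L/2$ and $(1-\eta/2)L$.

Both in the half-plane and in the half-strip, replacing $\sigma$ by $\sigma^I$ multiplies the law on and outside $\partial Q$ by a constant times the same function $V$ of the spins on $\partial Q$. We normalise it by $\rho^\sigma(V)=1$.

For $\delta\ll\eta$, the part of $\partial Q$ below height $\delta L$ consists of two short segments. By Lemma 1(b), changing the spins there changes $\log V$ by $O((\delta/\eta)^\alpha)$. The rest of $\partial Q$ lies in $D_L(\delta)$. Thus

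$$
\rho^\sigma(|V-1|)\le2\,\|\rho^{\sigma^I}-\rho^\sigma\|_{D_L(\delta)}+C(\delta/\eta)^\alpha.
$$

By (25), and since $\delta$ is arbitrary, the left side tends to zero in probability.

The measures $\rho^\sigma$ and $\rho_L^\sigma$ have the same conditional laws inside a slightly larger half-box. By Lemma 1(a), $\rho_L^\sigma\le C(\eta)\rho^\sigma$ on $\partial Q$. Hence $\rho^\sigma_L(|V-1|)\to0$ as well, and

$$
\|\rho_L^{\sigma^I}-\rho_L^\sigma\|_{\{y\ge\epsilon L\}}\to0\quad\text{in }\nu\text{-probability}.
$$

Each of $\sigma^j$ and $-\sigma^j$ is obtained from $\sigma$ by reversing an interval of $[1,L]$. Up to at most two intervals of length $O(\eta L)$, this interval is empty or is one of finitely many intervals $I$ as above. By Lemma 1(b), the discrepancy contributes $O((\eta/\epsilon)^\alpha)$ to the total variation distance. Letting $\eta\to0$ gives (15) in probability.

Applying Proposition 3 along almost surely convergent subsequences, we conclude that

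$$
\|\rho_L^\sigma-\rho_L^{\rm f}\|_{\{y\ge\epsilon L\}}\to0\quad\text{in }\nu\text{-probability, for every }\epsilon>0.
$$

Take $L=KN$ with $K$ a large fixed integer, and centre the strip at the origin using the translation invariance of $\nu$. On $D_N(\delta)$, Lemma 1(b) shows that the half-strip measures differ from the corresponding half-plane measures by at most $C(\delta)K^{-\alpha}$. Letting $N\to\infty$ and then $K\to\infty$, we find that $\|\rho^\sigma-\rho^{\rm f}\|_{D_N(\delta)}\to0$ in $\nu$-probability.

Finally, off the line $\mu^t$ is the average of $\rho^\sigma\otimes\bar\rho^{\,\sigma}$ over $\sigma$. Therefore

$$
\mathbb E\,\|\mu^t-\rho^{\rm f}\otimes\bar\rho^{\,\rm f}\|_{D\cup\bar D}\le2\,\nu\big(\|\rho^\sigma-\rho^{\rm f}\|_D\big)\to0.
$$

This is (2), and the proof of the theorem is complete. ∎

## 7 Conclusion

Any non-degenerate symmetric random field on a diagonal line cuts the critical Ising model into two free half-planes, and the randomness disappears in the scaling limit. The proof needs no expansion in the disorder strength. The sum rule (14) bounds the fluctuations of the free energy summed over all scales, so no disordered fixed point can persist.

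The direction of the line is used only for the exact identities of Section 3 and the boundary exponent derived from them. We expect the theorem to hold for a line along a lattice axis, but have not proved this. The argument also gives no rate in (2). Since the last stage of the flow is marginal [12, 14], the rate should be logarithmic.

## Appendix A: Mixing estimates

We prove Lemma 1 on finite graphs. The infinite case follows by taking limits.

By the FKG lattice condition, $\log P(a,b)$ is supermodular. Hence

$$\Psi(a,b)=\log\frac{P(a,b)P(-,-)}{P(a,-)P(-,b)}$$

is non-negative and increasing, and $\kappa\le2\Psi(+,+)$.

Contract $A$ and $B$ to two single spins. Their joint law has an effective coupling $J=\Psi(+,+)/4$, which does not depend on the fields at these two vertices. Choose those fields so that the joint law is symmetric under the spin flip. The covariance of the two spins is then $\tanh J$.

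Ding, Song and Sun [16, Corollary 1.3] proved that, for any finite ferromagnet and any fields $g$ with values in $[-\infty,\infty]$,

$$\langle\sigma_u\sigma_v\rangle_g-\langle\sigma_u\rangle_g\langle\sigma_v\rangle_g\le\langle\sigma_u\sigma_v\rangle_0.$$

Consequently

$$
\kappa(A,B)\le8\,{\rm artanh}\,\phi(A\leftrightarrow B),
$$

where $\phi$ is the critical zero-field FK measure on the contracted graph. This bound increases when edges are added.

We now use the crossing estimates of [23, 24]. They state that FK-Ising crossing probabilities of topological rectangles, with extremal length bounded away from $0$ and $\infty$, are bounded away from 0 and 1 uniformly in the boundary conditions [24, Theorem 1.1].

For (a), cover the points at distance about $\eta r/2$ from $A$ by $O(\eta^{-2})$ small boxes. With probability at least $c(\eta)$, each is surrounded by a small dual circuit, and these circuits disconnect $A$ from $B$. For (b), use of order $\log(R/r)$ disjoint annuli. For (d), a dual arc over $A$ inside $Q$ can be built from $O(\log(1/\eta))$ crossings of rectangles of bounded aspect ratio.

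For (c), let $\pi(r,R)$ be the probability of an open crossing of a half-annulus in the free half-plane. The standard gluing arguments based on the crossing estimates give three facts:

- Wiring the two arcs of the half-annulus changes $\pi(r,R)$ by at most a constant factor.
- $\pi(1,r)\,\pi(r,R)\asymp\pi(1,R)$.
- $\pi(1,R)^2$ is comparable to the boundary two-point function at distance $R$.

The lattice is symmetric under $x\leftrightarrow y$, so this two-point function may be computed along the side of the strip. By (9) and (10), which do not depend on Lemma 1,

$$
\langle\Omega|A_1(T/\Lambda)^nA_1|\Omega\rangle=\frac4M\sum_k\cos^2\frac{q_k}2\,\lambda_k^n\ \xrightarrow[L\to\infty]{}\ \frac2\pi\int_0^\pi\cos^2\frac q2\,\Big(\frac{1-\sin(q/2)}{1+\sin(q/2)}\Big)^n\mathrm dq\ \asymp\ \frac1n .
$$

Thus $\pi(r,R)\asymp(r/R)^{1/2}$, which proves (c).
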